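# Block successive minimization converges for almost every objective

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence theorem of Razaviyayn, Hong and Luo for block successive upper-bound minimization (BSUM) assumes unique block minimizers and concludes that limit points are stationary. We show that, for almost every objective of the form "smooth plus block-separable nonsmooth", uniqueness is unnecessary and every bounded run converges to a single stationary point. This holds simultaneously for all admissible surrogates, starting points and tie-breaking rules, and for every update order that uses each block infinitely often. For cyclic coordinate descent, almost every separable quadratic perturbation of any given objective in this class suffices, whereas linear perturbations do not. The proof rests on a theorem for arbitrary continuous objectives, which contains the original theorem and shows that any failure of convergence has a finite certificate.

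## 1. Setting and previous results

Let $X=X_1\times\dots\times X_n$, where each $X_i\subset\mathbb R^{m_i}$ is nonempty and closed. Put
$$m=\sum_i m_i,\qquad \mu=\max_i m_i .$$
Let $F:X\to\mathbb R$ be continuous. *Surrogates* are continuous functions $u_i:X_i\times X\to\mathbb R$ with
$$u_i(y_i,y)=F(y),\qquad u_i(a,y)\ge F(a,y_{-i}).$$
These are assumptions (B1), (B2) and (B4) of [1]. Define
$$M_i(y)=\operatorname*{argmin}_{a\in X_i}u_i(a,y),\qquad S_i=\{y:y_i\in M_i(y)\},\qquad S=\bigcap_iS_i .$$

A *run* is a sequence $(x^k)$ in $X$, with indices $i_k$, such that $x^{k+1}_{i_k}\in M_{i_k}(x^k)$ and the other blocks are unchanged. Its set of limit points is $\Omega$. A run is:

- *cyclic* if $i_k$ repeats $1,\dots,n$;
- *fair* if each index occurs infinitely often;
- *locally bounded* if $(x^{k+1})$ is bounded along every subsequence on which $(x^k)$ is bounded.

Block $i$ is *minimized exactly* if $u_i(a,y)=F(a,y_{-i})$.

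In [1] the $X_i$ are convex, and assumption (B3) requires $u_i(\cdot,y)$ and $F(\cdot,y_{-i})$ to have the same directional derivatives at $y_i$. Points of $S$ are then coordinatewise stationary, and they are stationary wherever $F$ is regular. The main result [1, Theorem 2] shows that $\Omega\subset S$ for a cyclic run in two cases:

- all surrogates are quasi-convex and have unique minimizers;
- the initial sublevel set is compact and minimizers are unique in $n-1$ blocks.

The strongest related results known to me are as follows.

**Weakening uniqueness.** For exact minimization, Tseng [2] and Grippo and Sciandrone [3] obtain stationary limit points from conditions on $n-2$ blocks, or from pseudoconvexity. Uniqueness can also be avoided by changing the algorithm, using greedy selection [1, Theorem 3], random selection [4], or shrinking trust regions [5]. These results concern limit points, not convergence of the sequence.

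**Convergence of the sequence.** The general nonconvex results [6–9] use the Kurdyka–Łojasiewicz (KL) property, a sufficient-decrease inequality, and bounded gaps between updates of each block.

**Counterexamples.** Powell [10] showed that cyclic exact minimization of a smooth function can have only nonstationary limit points. Bolte and Pauwels [11] showed that the iterates can fail to converge even for a smooth convex function.

**Genericity.** Critical points of generically tilted semialgebraic functions are studied in [12]. Generic convergence is known for particular algorithms, such as rank-one alternating least squares [13].

Powell's example shows that uniqueness cannot be dropped for *every* objective. We show that it can be dropped for *almost every* objective, and that the cyclic order can be dropped as well.

## 2. Results

### 2.1 Almost every objective

Fix
$$f(x)=g(x)+\sum_i r_i(x_i),$$
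where $g$ has a locally Lipschitz gradient on an open set containing $X$, and each $r_i:X_i\to\mathbb R$ is continuous. Let $H_d$ be the space of separable polynomials $\sum_i h_i(x_i)$ of degree at most $d$. Let $H$ be any finite-dimensional space of polynomials containing $H_d$, with a Euclidean norm and Lebesgue measure. We consider $F=f+h$ for $h\in H$.

We use the proximal subdifferential. Thus $v\in\partial r_i(a)$ means that, for some $\kappa>0$,
$$r_i(b)\ge r_i(a)+\langle v,b-a\rangle-\kappa|b-a|^2\qquad(b\in X_i,\ |b-a|\le1/\kappa).\tag{1}$$
Put
$$C_i=\{y\in X:-\nabla_i(g+h)(y)\in\partial r_i(y_i)\}.$$
A point $z\in\bigcap_iC_i$ is called *stationary*. It satisfies $F(x)\ge F(z)-O(|x-z|^2)$ as $x\to z$ in $X$, so it is also stationary in the sense of [1].

Surrogates are *consistent* if $S_i\subset C_i$ for all $i$. Either of the following conditions ensures this.

- The $X_i$ and $r_i$ are convex and (B3) holds. At $y\in S_i$ the feasible directional derivatives of $F$ in block $i$ are then nonnegative, and convexity gives (1).
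- For each $y$, $u_i(a,y)-F(a,y_{-i})=O(|a-y_i|^2)$ as $a\to y_i$. Then (1) follows from Taylor's formula. This covers exact, proximal and prox-linear updates, with no convexity.

**Theorem 1.** *There is a null set $\mathcal N\subset H$ with the following property. Let $h\notin\mathcal N$, take any consistent surrogates for $f+h$, and take any run satisfying one of these conditions:*

*(a) $d\ge2$, the run is cyclic and locally bounded, and each block is either one-dimensional or minimized exactly;*

*(b) $d\ge2\mu+1$, and the run is cyclic and locally bounded;*

*(c) $d\ge2m+1$, and the run is fair and bounded.*

*If the run has a limit point, then the whole sequence converges to a stationary point of $f+h$.*

No uniqueness, quasi-convexity, sufficient decrease or KL property is assumed. The set $\mathcal N$ does not depend on the surrogates, starting point, order or tie-breaking, so all of these may be chosen after $h$. Here are three special cases.

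- Add an arbitrarily small term $\sum_j\lambda_j(x_j-c_j)^2$ to $f$, where $(\lambda,c)$ has a probability density. Almost surely, every bounded cyclic run with scalar blocks converges to a stationary point of the perturbed objective.
- For almost every polynomial of a given degree at least $2m+1$, every fair run on a compact product set converges to a stationary point.
- Part (c) gives almost sure convergence of bounded iterates under any random block selection that is almost surely fair.

Section 6 shows that degree $2$ is optimal in (a), and that the least sufficient degree in (c) lies between $m$ and $2m+1$. Theorem 1 gives no rate and does not decide whether a prescribed $h$ is exceptional. I do not claim that the degree in (b) is optimal.

### 2.2 Every objective

Now let $F$ be any continuous function, with any surrogates. For a nonempty finite set $K\subset X$, define the following.

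- The *values* of block $i$ form the set $A_i=\{p_i:p\in K\}$. The *width* of $K$ is $\max_i|A_i|$.
- A value $a\in A_i$ is *supported* if $a=p_i$ for some $p\in K\cap S_i$. Such a point $p$ is a *witness*.
- The *deficiency* is $\operatorname{def}K=\sum_i m_i\cdot\#\{\text{unsupported values in }A_i\}$.
- The *rank* is $\rho(K)=\dim V(K)-1$, where $V(K)$ is the space of functions on $K$ of the form $p\mapsto\sum_i\varphi_i(p_i)$.

We have $|A_i|\le\rho(K)+1$, and $\rho(K)=0$ exactly when $K$ is a singleton. Adding a point raises the rank by $0$ or $1$. It raises the rank by $1$ if the point has a new value, because the indicator of that point then belongs to $V$.

Let $D=\prod_i\{p_i:p\in S_i\}$. An **obstruction** is a finite set $K\subset D$ on which $F$ is constant and for which
$$\rho(K)>\operatorname{def}K.$$
Informally, the rank counts the equations imposed by equal objective values. The deficiency counts the unknowns not matched by a stationarity equation.

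**Theorem 2.** *Suppose a run has a limit point but does not converge to a point of $S$.*

*(i) If it is cyclic and locally bounded, then $\Omega$ contains an obstruction of width at most $\mu+1$.*

*(ii) If it is fair and bounded, then $\Omega$ contains an obstruction of width at most $m+1$.*

*(iii) In case (i), if $\Omega\not\subset S$, then some block has more than one minimizer at some point of $\Omega$. If the run is also bounded, at least two blocks have this property.*

Part (iii), together with Lemma 3 below, recovers both cases of [1, Theorem 2], and its proof follows the argument there. Parts (i) and (ii) and Theorem 1 are the new results.

The proofs borrow three classical ideas: induction on the number of operators used in a time interval, as in Amemiya and Ando [14]; Minty's parametrization [15]; and dimension counting with polynomial perturbations, as in Sauer, Yorke and Casdagli [16].

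## 3. Cyclic runs

**Lemma 3.** *For any run, $F$ is constant on $\Omega$. If $x^k\to p$ along a subsequence with $i_k=i$, then $p\in S_i$. If also $x^{k+1}\to q$, then $q_i\in M_i(p)$.*

*If the $X_i$ are convex, the $u_i(\cdot,y)$ are quasi-convex, and the sets $M_i(y)$ are bounded, then every run is locally bounded.*

*Proof.* For $i=i_k$ and all $a\in X_i$,
$$F(x^{k+1})\le u_i(x_i^{k+1},x^k)\le u_i(a,x^k).$$
Taking $a=x_i^k$ shows that $F(x^k)$ is nonincreasing. Hence it converges to $F(p)$ for every $p\in\Omega$. Passing to the limit gives $u_i(p_i,p)=F(p)\le u_i(a,p)$ and, when $q$ exists, $u_i(q_i,p)\le u_i(a,p)$.

If local boundedness fails, pass to a subsequence on which $i_k=i$, $x^k\to p$, $|x^{k+1}|\to\infty$, and the unit step directions converge to some $w$. By quasi-convexity, $u_i(\cdot,x^k)\le F(x^k)$ on the segment $[x_i^k,x_i^{k+1}]$. Therefore $u_i(p_i+\lambda w,p)\le F(p)$ for all $\lambda\ge0$. Since $p\in S_i$, the set $M_i(p)$ contains a ray, a contradiction. ∎

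Consider a locally bounded cyclic run. Start from a convergent subsequence $(x^{k_\nu})$. By a diagonal argument we may assume that $k_\nu$ is constant modulo $n$ and that
$$z^t=\lim_\nu x^{k_\nu+t}\in\Omega$$
exists for all $t\ge0$. Call $(z^t)$ a *limit orbit*. Every point of $\Omega$ starts one.

Step $t$ of the orbit, from $z^t$ to $z^{t+1}$, changes at most one block $j_t$. The sequence $(j_t)$ is cyclic, and $z^t\in S_{j_t}$. Each block keeps its value until its next update, so the orbit lies in $D$.

**Lemma 4.** *A nonconstant limit orbit contains an obstruction of width at most $\mu+1$.*

*Proof.* Put $b_t=z^t_{j_t}$, so that step $t$ replaces $b_t$ by $b_{t+n}$. Call a step $s\ge(\mu-1)n$ *fresh* if
$$b_{s+n}\notin\{b_s,b_{s-n},\dots,b_{s-(\mu-1)n}\}.$$
For $t\ge(\mu-1)n$, let $K_t=\{z^t,\dots,z^{t+\mu n}\}$. Its width is at most $\mu+1$. Each fresh step in this segment introduces a value not seen earlier in the segment. Thus
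$$\rho(K_t)\ge\#\{\text{fresh }s:\ t\le s<t+\mu n\}.\tag{2}$$

The values $b_\tau$ with $t\le\tau\le t+\mu n$ are supported in $K_t$, with witness $z^\tau$. Any other value is written by one of the last $n-1$ steps. If that step is not fresh, the value equals one of these supported values. Thus
$$\operatorname{def}K_t\le\mu\cdot\#\{\text{fresh }s:\ t+(\mu-1)n<s<t+\mu n\}.\tag{3}$$

Let $\Phi(T)$ be the number of fresh steps up to $T$, and sum (2) and (3) over $t\le T$. Apart from boundedly many steps near the two ends, each fresh step contributes $\mu n$ to (2) and $\mu(n-1)$ to (3). Hence
$$\sum_{t\le T}\bigl(\rho(K_t)-\operatorname{def}K_t\bigr)\ge\mu\,\Phi(T)-O(1).$$
If there are infinitely many fresh steps, some $K_t$ is therefore an obstruction.

Otherwise $\operatorname{def}K_t=0$ for all large $t$. If one of these $K_t$ is not a singleton, it is an obstruction. In the remaining case the orbit is eventually equal to a point $q\in S$. Let $p=z^t$ be its last term different from $q$. Then $p\in S_{j_t}$, and $p$ differs from $q$ only in block $j_t$. So $\{p,q\}$ has rank $1$, deficiency $0$ and width $2$. ∎

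**Proof of Theorem 2(i).** By Lemma 4 we may assume that all limit orbits are constant, so $\Omega\subset S$. Take $z\in\Omega$. The run does not converge to $z$, so for every sufficiently small $\varepsilon>0$,
$$|x^k-z|\le\varepsilon<|x^{k+1}-z|\quad\text{for infinitely many }k.\tag{4}$$
Local boundedness gives a second limit point $z'$. Then $\{z,z'\}\subset S$ is an obstruction of width $2$. ∎

**Proof of Theorem 2(iii).** Take a limit orbit with $z^0\notin S_i$ for some $i$. It is nonconstant. At any step that moves, Lemma 3 gives two distinct elements of $M_{j_t}(z^t)$.

If the run is bounded, a further diagonal argument defines $z^t$ for negative $t$ as well. Choose $t$ with $-n<t<0$ and $j_t=i$. Both $z^t$ and $z^{t+n}$ lie in $S_i$, so both differ from $z^0$. Hence at least two of the steps $t,\dots,t+n-1$ move. These steps update different blocks. ∎

## 4. Arbitrary fair orders

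We prove Theorem 2(ii). Assume that a bounded fair run has no obstruction of width at most $m+1$ in $\Omega$. We show that it converges to a point of $S$. The difficulty is that the run might drift slowly while some block waits arbitrarily long.

To take all subsequential limits consistently, fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. A *time* is a sequence of indices $t=(t_\nu)$ tending to infinity, with sequences identified if they agree on a set in $\mathcal U$. Times are totally ordered, and $t+1$ is the immediate successor of $t$. Put
$$z(t)=\lim_{\mathcal U}x^{t_\nu},\qquad i(t)=\lim_{\mathcal U}i_{t_\nu}.$$
The points $z(t)$ make up $\Omega$, and $z(t)\in S_{i(t)}$ by Lemma 3.

Let $t^i$ be the first time at or after $t$ at which block $i$ is selected, defined term by term. Then
$$z_i(t^i)=z_i(t),\qquad z(t^i)\in S_i.\tag{5}$$
In particular, $\Omega\subset D$. A *window* is a set $W[s,t]=\{z(\sigma):s\le\sigma\le t\}$ with $s\le t$.

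**Step 1: a size bound.** Call a finite set $K\subset\Omega$ *anchored* at $e\in K$ if $e\in S_j$ for some $j$ and, for each $i$, every value of block $i$ other than $e_i$ is supported. Such a set has deficiency at most $m-1$. It cannot have rank exactly $m$, since it would then be an obstruction of width at most $m+1$.

Call $K$ *buildable* if it ends a finite chain of anchored sets that starts with a singleton and adds at most one point at each stage. Along the chain the rank starts at $0$, rises by at most $1$ at each stage, and never equals $m$. Hence
$$K\text{ buildable}\quad\Longrightarrow\quad\rho(K)<m\ \text{ and }\ |K|\le m^n.\tag{6}$$

**Step 2: finite windows are buildable.** A finite window $W=W[s,t]$ is anchored at $z(t)$. Indeed, take $\sigma\in[s,t]$ and a block $i$. If $\sigma^i\le t$, then $z_i(\sigma)$ is supported by (5). Otherwise $z_i(\sigma)=z_i(t)$.

Choose $\varepsilon>0$ smaller than all distances between distinct points of $W$. For $p\in W$, define $t_p$ term by term as the first index $k\ge s_\nu$ with $|x^k-p|<\varepsilon$. This index exists for a set of $\nu$ in $\mathcal U$; elsewhere use $s_\nu$.

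If $\sigma\in[s,t]$ and $z(\sigma)=p$, then $t_p\le\sigma$. Also, $z(t_p)$ belongs to $W$ and is within $\varepsilon$ of $p$, so it equals $p$. Thus $t_p$ is the first visit to $p$. Ordered by these first visits, the windows $W[s,t_p]$ build $W$ one point at a time.

**Step 3: all windows are finite.** We prove by induction on $|I|$ that $W[s,t]$ is finite whenever $i(\sigma)\in I$ for all $s\le\sigma<t$. If $I$ is empty, then $s=t$.

Let $I$ be nonempty. For a time $\sigma$, put $\sigma^+=1+\max_{i\in I}\sigma^i$. Some block of $I$ is not selected during $[\sigma,\sigma^+-1)$. The induction hypothesis therefore shows that
$$W[\sigma,\min(\sigma^+,t)]\ \text{ is finite for every }\sigma\in[s,t].\tag{7}$$
Set $\sigma_0=\sigma$ and $\sigma_{l+1}=\sigma_l^+$. Call $\sigma\in[s,t]$ *early* if $\sigma_l\le t$ for every $l\in\mathbb N$, and *late* otherwise.

For late $\sigma$, the window $W[\sigma,t]$ is finite by (7), so it has at most $m^n$ points. These windows are nested. All late times together thus contribute at most $m^n$ points.

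For early $\sigma$, the windows $W[\sigma,\sigma_l]$ increase with $l$ and have at most $m^n$ points. They stabilize at a finite window $B(\sigma)$. Every value of a block $i\in I$ is supported in $B(\sigma)$, because $\tau\le\sigma_l$ implies $\tau^i<\sigma_{l+1}$. Each block outside $I$ has only one value on all of $W[s,t]$.

Consequently, if $B$ is a finite union of sets $B(\sigma)$ and $W'\subset W[s,t]$ is anchored at $e$, then $B\cup W'$ is anchored at $e$. So any finite union of sets $B(\sigma)$ is buildable: add the sets one after another, each along its chain from Step 2. By (6), all early times together contribute at most $m^n$ points. This completes the induction.

**Step 4: conclusion.** Any finitely many points of $\Omega$ lie in a common window. By Steps 1–3, $\Omega$ is finite, is itself a window, and has rank less than $m$. By (5), its deficiency is zero. Since it is not an obstruction, its rank is zero. Thus $\Omega$ is a single point of $S$, and the bounded run converges to it. ∎

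## 5. Proof of Theorem 1

In this section, supported values and obstructions are defined using $C_i$ in place of $S_i$. They then depend only on $f$ and $h$. For consistent surrogates, an obstruction in the earlier sense is also one in this sense, since enlarging the sets $S_i$ enlarges $D$ and cannot increase the deficiency.

### 5.1 Three tools

**Lemma 5.** *The graph of $\partial r_i$ is a countable union of pieces. Each piece is parametrized by a Lipschitz map $s\mapsto(a(s),v(s))$ on a bounded subset of $\mathbb R^{m_i}$, and uniformly on the piece,*
$$r_i(a(s))-r_i(a(\tilde s))-\langle v(\tilde s),a(s)-a(\tilde s)\rangle=O(|s-\tilde s|^2).\tag{8}$$
*In particular, $r_i(a(s))$ is Lipschitz in $s$.*

*Proof.* For a positive integer $\kappa$ and a ball of diameter $1/\kappa$ with rational centre, take the pairs $(a,v)$ satisfying (1) with $a$ in the ball and $|v|\le\kappa$. These pieces cover the graph.

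For two pairs in one piece, adding the two inequalities (1) gives
$$\langle v-\tilde v,a-\tilde a\rangle\ge-2\kappa|a-\tilde a|^2.$$
With $s=v+(2\kappa+1)a$, it follows that $|a-\tilde a|\le|s-\tilde s|$. So $s$ determines $a$ and $v$ in a Lipschitz way. The same two inequalities place the left side of (8) between $-\kappa|a-\tilde a|^2$ and $\langle v-\tilde v,a-\tilde a\rangle+\kappa|a-\tilde a|^2$. ∎

**Lemma 6.** *Values and gradients at $w$ distinct points can be prescribed arbitrarily by a polynomial of degree at most $2w-1$.*

*Proof.* For each point $a$, take $\ell_a(x)\prod_{b\ne a}|x-b|^2$ with $\ell_a$ affine. Its value and gradient vanish at the other points, and can be chosen freely at $a$. Sum over $a$. ∎

The next lemma counts dimensions at two scales. We call the first group of parameters or equations *coarse* and the second *fine*.

**Lemma 7.** *Let $Z\subset(\mathbb R^{N_1}\times\mathbb R^{N_2})\times H$ be bounded. For $(\xi,h)\in Z$, let*
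$$L_\xi=(L^1_\xi,L^2_\xi):H\to\mathbb R^{E_1}\times\mathbb R^{E_2}$$
*be linear and surjective. Suppose that, uniformly for $0<\delta<1$ and $(\xi,h),(\tilde\xi,\tilde h)\in Z$ with $|\xi_1-\tilde\xi_1|\le\delta$ and $|\xi_2-\tilde\xi_2|\le\delta^2$,*
$$L^1_\xi(\tilde h-h)=O(\delta),\qquad L^2_\xi(\tilde h-h)=O(\delta^2).$$
*If $E_1+2E_2>N_1+2N_2$, then the projection of $Z$ to $H$ is null.*

*Proof.* After splitting $Z$ into countably many parts, we may assume that the $E_1+E_2$ singular values of $L_\xi$ have a common positive lower bound. Cover the parameters by $O(\delta^{-N_1-2N_2})$ boxes, of diameter at most $\delta$ in $\xi_1$ and $\delta^2$ in $\xi_2$.

In each occupied box fix one $(\xi,h)\in Z$. All $\tilde h$ over that box are bounded and satisfy the two estimates, so they lie in a set of measure $O(\delta^{E_1+2E_2})$. The total outer measure is $O(\delta)$. Let $\delta\to0$. ∎

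### 5.2 Parametrizing finite configurations

Consider $h\in H$ and a finite set $K$ on which $f+h$ is constant, such that every value $a\in A_i$ has $\partial r_i(a)\ne\emptyset$. Select witnesses for some or all of the supported values. Attach to each value $a$ a vector $v_a\in\partial r_i(a)$, taking $v_a=-\nabla_i(g+h)(p)$ if $a$ has the selected witness $p$.

Fix the following discrete data:

- the number of values in each block, with a labelling of them;
- which combinations of labels form the points of $K$, and which points are the selected witnesses;
- a piece from Lemma 5 for each pair $(a,v_a)$;
- an integer bound on $\|h\|$.

There are countably many choices, so it suffices to treat each separately. The configuration is then described by a bounded parameter
$$\xi\in\mathbb R^N,\qquad N=\sum_im_i|A_i|.$$
The points $p\in K$, the vectors $v_a$ and the numbers $f(p)$ are Lipschitz functions of $\xi$. Let $Z$ be the set of pairs $(\xi,h)$ that arise. They satisfy
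$$\nabla_ih(p)=-\nabla_ig(p)-v_a\qquad(p\text{ the selected witness of }a\in A_i),\tag{G}$$
$$h(p)-h(q)=f(q)-f(p)\qquad(p,q\in K).\tag{T}$$

Each scalar equation has the form $\ell_\xi(h)=c(\xi)$, where $\ell_\xi$ is linear and both $\ell_\xi$ and $c(\xi)$ are Lipschitz in $\xi$. For two elements of $Z$,
$$\ell_\xi(\tilde h-h)=(\ell_\xi-\ell_{\tilde\xi})(\tilde h)+c(\tilde\xi)-c(\xi)=O(|\xi-\tilde\xi|).\tag{9}$$
Only the parameters occurring in that equation enter the last bound.

**Proposition 8.** *If $d\ge2w-1$, then for almost every $h$ there is no obstruction of width at most $w$.*

*Proof.* Select a witness for every supported value. Then (G) gives $N-\operatorname{def}K$ scalar equations. Choose points $p^0,\dots,p^{\rho(K)}$ of $K$ at which evaluation is linearly independent on $V(K)$. This choice depends only on the discrete data. Use (T) for the $\rho(K)$ pairs $(p^l,p^0)$ with $l\ge1$.

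By Lemma 6, the values and gradients of each $h_i$ on $A_i$ can be prescribed independently. So the chosen equations define a surjective map on $H_d$, and hence on $H$. Their number is
$$N-\operatorname{def}K+\rho(K)>N.$$
By (9), Lemma 7 applies with all parameters and equations coarse. ∎

Theorem 2 and Proposition 8, with $w=\mu+1$ and $w=m+1$, prove **Theorem 1(b) and (c)**.

### 5.3 Quadratic perturbations

For quadratics we obtain only as many independent equations as unknowns. The extra gain comes from the fact that a function changes only to second order at a stationary point.

**Proposition 9.** *Let $d\ge2$. For almost every $h$, all limit orbits of all runs as in Theorem 1(a) are constant.*

*Proof.* Suppose some step of a limit orbit moves. Shift time and relabel the blocks cyclically so that this is step $0$ and it updates block $1$. There are only $n$ possible relabellings. Write $p=z^0$ and $q=z^n$, so that
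$$z^j=(q_1,\dots,q_j,p_{j+1},\dots,p_n),\qquad p_1\ne q_1.$$
Apply Section 5.2 to $K=\{z^0,\dots,z^n\}$.

The value $p_j$ has witness $z^{j-1}$, and $q_1$ has witness $z^n$. If $j\ge2$ and $m_j\ge2$, then block $j$ is minimized exactly, so $z^j\in S_j\subset C_j$ and $q_j$ has witness $z^j$. These conditions on $K$ no longer mention the surrogates.

For each $j\ge2$, select equations as follows.

- If $p_j=q_j$, use (G) for $p_j$.
- If $p_j\ne q_j$ and $m_j=1$, use (G) for $p_j$ and (T) for $(z^{j-1},z^j)$.
- If $p_j\ne q_j$ and $m_j\ge2$, use (G) for both $p_j$ and $q_j$.

For block $1$, fix a coordinate $l$ in which $p_1$ and $q_1$ differ, and include $l$ in the discrete data. Use (G) for $q_1$, (T) for $(z^0,z^1)$, and all components of (G) for $p_1$ except the $l$-th. Altogether we have selected $N$ equations.

*The equations are independent.* On $H_2$, those selected for block $j$ involve only $h_j$. A quadratic can have arbitrary gradients at two distinct points, because a symmetric matrix can map a given nonzero vector to any vector. A quadratic also satisfies
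$$h_j(p_j)-h_j(q_j)=\tfrac12\langle\nabla h_j(p_j)+\nabla h_j(q_j),\,p_j-q_j\rangle .$$
In each block where (T) was selected, the omitted gradient component has a nonzero coefficient in this identity. It can therefore be used to prescribe the left side. This proves surjectivity.

*The two scales.* Declare the $m_1$ parameters of $p_1$ coarse, along with the $m_1-1$ selected components of (G) for $p_1$. Declare everything else fine. Then
$$E_1=N_1-1,\qquad E_2=N_2+1,$$
so $E_1+2E_2=N_1+2N_2+1$.

The value $p_1$ occurs only at $z^0$. Hence (9) gives all the estimates required by Lemma 7, except the one for the equation (T) at $(z^0,z^1)$. For that equation put $\tilde F=f+\tilde h$. Since $\tilde F(\tilde z^0)=\tilde F(\tilde z^1)$,
$$\ell_\xi(\tilde h-h)=\tilde F(z^0)-\tilde F(z^1)
=\bigl[\tilde F(z^0)-\tilde F(\tilde z^0)\bigr]-\bigl[\tilde F(z^1)-\tilde F(\tilde z^1)\bigr].$$
The second bracket involves only fine parameters, so it is $O(\delta^2)$. In the first bracket, replacing $p_{-1}$ by $\tilde p_{-1}$ costs $O(\delta^2)$. By (8) and Taylor's formula, what remains is
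$$\tilde F(p_1,\tilde p_{-1})-\tilde F(\tilde p)
=\bigl\langle\nabla_1(g+\tilde h)(\tilde p)+v_{\tilde p_1},\,p_1-\tilde p_1\bigr\rangle+O(\delta^2).$$
The inner product vanishes by the full equation (G) for $\tilde p_1$. Lemma 7 now shows that these $h$ form a null set. ∎

**Lemma 10.** *If $d\ge1$, then for almost every $h$ the stationary set of $f+h$ is countable.*

*Proof.* Write $h=h^0+\langle c,\cdot\rangle$, where $h^0$ lies in a fixed complement of the linear functions. By Lemma 5, each stationary point has the form $a(s)$, with $s\in\mathbb R^m$, in one of countably many products of pieces, where
$$c=-v(s)-\nabla(g+h^0)(a(s)).$$
For bounded $h^0$, the map $(s,h^0)\mapsto(c,h^0)$ is Lipschitz on a bounded set, between spaces of equal dimension. Extend it to a Lipschitz map on a ball. By the area formula, the integral of the cardinality of its fibres equals the integral of its absolute Jacobian, which is finite. So almost every fibre is finite. Take a countable union. ∎

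**Proof of Theorem 1(a).** Exclude the null sets of Proposition 9 and Lemma 10. All limit orbits are then constant, so $\Omega$ consists of stationary points and is countable.

Suppose the run does not converge to $z\in\Omega$. Choose $\varepsilon$ so that (4) holds and the sphere $|x-z|=\varepsilon$ misses $\Omega$. The indices in (4) yield a limit orbit with
$$|z^0-z|\le\varepsilon\le|z^1-z|.$$
Since $z^0=z^1$, this limit point lies on the sphere, a contradiction. ∎

## 6. Sharpness

All blocks in this section are scalar. Examples 1, 3 and 4 use the quadratic part of Powell's function [10],
$$Q(x)=-(x_1x_2+x_2x_3+x_3x_1).$$
It is nondegenerate, and its gradient vanishes only at $0$.

**Example 1: degree 1 fails in (a).** On $[-2,2]^3$, cyclic exact minimization of $Q$ can repeat the cycle
$$(-1,1,-1),\ (1,1,-1),\ (1,-1,-1),\ (1,-1,1),\ (-1,-1,1),\ (-1,1,1).$$
Indeed, at each step the two fixed coordinates sum to zero, so $Q$ is constant in the active coordinate. None of the six points is stationary.

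For small $c$ we have $Q(x)+\langle c,x\rangle=Q(x-w)+\text{const}$ with $w$ small. The translated cycle therefore persists for every sufficiently small $h\in H_1$.

**Example 2: degree $m-1$ fails in (c), for every $m\ge3$.** Put $k=m-1$. For $t\in[0,k+1]$ and $y\in[-1,1]^k$, let
$$f(t,y)=\sum_{j=1}^k\Bigl(y_j(t^j-j^j)+\tfrac12y_j^2\Bigr).$$
Take any sufficiently small $h=h_0(t)+\sum_jh_j(y_j)\in H_k$. Let $\bar y_j$ be minus the coefficient of $t^j$ in $h_0$. Then $F(\cdot,\bar y)$ is constant.

The derivative
$$\partial_{y_j}F(t,\bar y)=t^j-j^j+\bar y_j+h_j'(\bar y_j)$$
vanishes at some $t_j$ near $j$, and $F$ is strictly convex in $y_j$. Use exact minimization in the periodic order $t,y_1,t,y_2,\dots,t,y_k$, and choose $t=t_j$ just before updating $y_j$. The run keeps $y=\bar y$ and cycles through the points $(t_j,\bar y)$.

None of these points is stationary. For $l\ne j$, the derivative $\partial_{y_l}F(t_j,\bar y)$ is close to $j^l-l^l\ne0$.

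**Example 3: uniqueness and the KL property cannot replace genericity in (c).** Minimize the polynomial $Q$ on $\mathbb R^3$ with the strongly convex surrogates
$$u_i(a,y)=Q(a,y_{-i})+(a-y_i)^2.$$
A step adds to the active coordinate half the sum of the other two.

Start from $(a_0,a_1,a_2)=(-1,\tfrac54,-1)$. At stage $l\ge0$ the coordinates are $a_l,a_{l+1},a_{l+2}$, up to a cyclic shift. Put $\varepsilon_l=a_{l+1}+a_{l+2}$. Update the coordinate holding $a_l$ as many times as possible while its sum with $a_{l+2}$ keeps its initial strict sign. Call the result $a_{l+3}$.

Each such update adds $\varepsilon_l/2$. By induction,
$$\operatorname{sign}a_l=(-1)^{l+1},\qquad0<(-1)^l\varepsilon_l\le2^{-l-2},\qquad|a_{l+3}|=|a_{l+2}|-|\varepsilon_{l+1}|\ge\tfrac34 .$$
Every stage has a finite, positive number of steps, so the run is fair. It is bounded, and two of its coordinates always have modulus at least $3/4$. Hence it has no stationary limit point.

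**Example 4: separability of the nonsmooth part cannot be dropped.** Given $d$, consider on $[-2,2]^{3+6d}$ the function
$$f(x,w,w')=Q(x)+\sum_{j=1}^3\sum_{l=1}^d\Bigl(w_{jl}x_j^l+(2^d+1)|w_{jl}-w'_{jl}|\Bigr).$$
For any sufficiently small $h\in H_d$, set both $w_{jl}$ and $w'_{jl}$ equal to minus the coefficient of $x_j^l$ in $h$. Exact minimization never moves these variables, because the absolute-value term dominates the other slopes. As a function of $x$, the objective is then $Q$ plus a constant. So the cycle of Example 1 persists for every such $h$.
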